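\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\title[Dimension growth from the local determinant method]{Dimension growth, polynomial in the degree, from the local determinant method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castryck, Cluckers, Dittmann and Nguyen proved that an integral variety $X\subseteq\PP^n_\QQ$ of degree $d\geq 5$ has at most $cd^eB^{\dim X}$ rational points of height at most $B$, where $c$ and $e$ depend only on $n$. We give a short and self-contained proof, which treats all these degrees and all codimensions at once. It uses the determinant method only in its simplest form, inside one smooth residue class. In place of Salberger's global determinant method, we pass between two independent random moduli by exchanging one prime at a time. No Lang--Weil estimates, Noether forms or birational projections are needed.
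\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{}
The dimension growth conjecture of Heath-Brown and Serre predicts that an integral projective variety $X$ over $\QQ$ of degree $d\geq 2$ has $O(B^{\dim X+\varepsilon})$ rational points of height at most $B$. After work of Heath-Brown \cite{HB} and of Browning, Heath-Brown and Salberger \cite{BHS}, it was proved by Salberger \cite{Sal}, uniformly in $X$ when $d\geq 4$. For $d\geq 5$, Castryck, Cluckers, Dittmann and Nguyen \cite{CCDN} then showed that one may take $\varepsilon=0$, with a constant that is polynomial in $d$.

Both \cite{Sal} and \cite{CCDN} rest on Salberger's global determinant method, which collects divisibility from the reductions of a surface modulo many primes. We show that the older, local method of \cite{HB} is enough for the full theorem of \cite{CCDN}. We quote only textbook results: standard properties of degrees and Chow forms, Bertini's theorem, Hensel's lemma, and Chebyshev's estimate for primes.

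\subsection{}
Write $|x|=\max_i|x_i|$. The height $H(y)$ of a rational point $y$ of projective space is $|x|$, where $x$ is a primitive integer vector representing $y$. Let $N(X,B)$ be the number of rational points on $X$ of height at most $B$. Our goal is \cite[Theorem 1]{CCDN}, which reads as follows.

\begin{maintheorem}[Uniform dimension growth]\label{thm:proj}
For each $n>1$ there are constants $c$ and $e$ with the following property. If $X\subseteq\PP^n_\QQ$ is an integral projective variety of degree $d\geq 5$ and $B\geq 1$, then
\[ N(X,B)\leq c\,d^eB^{\dim X}. \]
\end{maintheorem}

For a variety $V\subseteq\AA^n_\CC$ put
\[ V(B)=\{x\in V\cap\ZZ^n : |x|\leq B\}, \]
and let $V_\infty\subseteq\PP^{n-1}$ be the reduced intersection of the projective closure of $V$ with the hyperplane at infinity. Theorem \ref{thm:proj} comes from applying the next result to a cone. This result also contains \cite[Theorem 4]{CCDN}; see \cite{Ver,CDHNV} for affine results under weaker hypotheses.

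\begin{maintheorem}[Affine varieties]\label{thm:aff}
Let $V\subseteq\AA^n_\CC$ be irreducible of degree $d$, and suppose that $V_\infty$ is irreducible of degree at least $5$. Then
\[ \#V(B)\leq d^eB^{\dim V-1} \]
for all $B\geq 1$, where $e$ depends only on $n$.
\end{maintheorem}

\subsection{Integral points on surfaces}
The arithmetic of the proof is concentrated in one statement.

\begin{maintheorem}[Affine surfaces]\label{thm:surf}
Let $S\subseteq\AA^n_\CC$ be an irreducible surface of degree $d\geq 5$ and let $B\geq 1$. Suppose that $T\subseteq S(B)$ has at most $B^{0.51}$ points on each line contained in $S$. Then
\[ \#T\leq d^eB^{0.97}, \]
where $e$ depends only on $n$.
\end{maintheorem}

Here is the idea. For a modulus $q$ of size $B^{0.45}$, the local determinant method covers $T$ by about $q^2$ curves, one for each residue class. Each curve has at most about $B^{0.51}$ points of $T$, so the resulting bound is too large. However, on each curve we need only count the points in a single class modulo $q$. This would save a factor of almost $q$ if $q$ were random and independent of the curve.

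To obtain this independence, we take two independent products of $45$ random primes and turn one into the other, one prime at a time. If the curve through a given point changes at some step, then the point is an intersection point of two auxiliary curves, and there are few of these. If it never changes, then the curve for the last modulus was already determined by the first.

Theorem \ref{thm:surf} leaves the lines on $S$ to be counted. Their directions are rational points on $S_\infty$, and we bound these by applying Theorem \ref{thm:surf} a second time, to a cone.

\subsection{Relation to earlier work}
The proof in \cite{CCDN} makes the global method of Salberger and Walsh \cite{Walsh} explicit in $d$. It uses determinant estimates at singular points modulo $p$, explicit Lang--Weil estimates, effective Noether forms, the Bombieri--Vaaler theorem, and an effective birational projection. This settles $d\geq 16$; the ranges $6\leq d\leq 15$ and $d=5$ need further results from \cite{BHS} and \cite{Sal}.

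The shortest route previously known to us is that of Binyamini, Cluckers and Novikov \cite{BCN} and of Binyamini, Cluckers and Kato \cite{BCK}. Their bounds for curves, quadratic in the degree, remove the case distinction. That route still needs the global method to produce the curves, and it needs the quadratic bounds in addition. We use neither.

Several of our ingredients are borrowed. Section \ref{sec:det} is a version of Heath-Brown's $p$-adic form \cite[Theorems 4 and 14]{HB} of the method of Bombieri and Pila \cite{BP}. Higher codimension is treated in \cite{Bro,SalCrelle}, and composite moduli in \cite{Sal}. The argument closest to Section \ref{sec:surf} is Salberger's \cite{Sal}, and the idea of comparing auxiliary curves for moduli which differ by a prime is his. His moduli increase from $1$, and the global method supplies the curves for the small ones. The use of the fact that two distinct integers agree modulo few primes goes back to Gallagher's larger sieve \cite{Gal}. Slicing into affine surfaces and sorting lines by direction follow \cite{BHS,CCDN}, and Chow forms serve a similar purpose in \cite[Section 5]{CCDN} as in our Section \ref{sec:slice}.

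What appears to be new is the chain of random moduli of equal size with independent ends, and the use of the resulting estimate to count the directions of lines as well. We do not optimize $e$, and our value is much larger than the one in \cite{CCDN}. Nor do we reprove the sharp bounds for curves given there. If powers of $\log B$ are allowed, one can take $e=2$ in Theorem \ref{thm:proj}, see \cite{BCK,Deh}.

\subsection{Structure of the paper}
Section \ref{sec:det} contains the determinant method and a bound for affine curves. Theorem \ref{thm:surf} is proved in Section \ref{sec:surf}. Section \ref{sec:proofs} deduces Theorems \ref{thm:proj} and \ref{thm:aff}, using a lemma on linear sections whose proof is given in Section \ref{sec:slice}.

\section{The determinant method in a residue class}\label{sec:det}

\subsection{Conventions}
Apart from $X$ in Theorem \ref{thm:proj}, varieties are closed algebraic sets over $\CC$. The degree of a variety is the sum of the degrees of all its irreducible components. We use the following standard facts, see \cite[Section 2]{Heintz}.
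\begin{enumerate}
\item[(D1)] One has $\deg(V\cap V')\leq\deg V\cdot\deg V'$ (B\'ezout's inequality). The common zero set in $\AA^N$ of any family of polynomials of degree at most $D$, with $D\geq 1$, has degree at most $D^N$.
\item[(D2)] The closure of the image of an affine variety $V$ under a linear map has degree at most $\deg V$. If $V\subsetneq\AA^N$, then some non-zero polynomial of degree at most $\deg V$ vanishes on $V$.
\end{enumerate}

Throughout, $d\geq 2$, and constants in $O(\cdot)$ depend only on $n$. We write $A\lesssim A'$ if $A\leq d^cA'$ for some $c=c(n)$; this also absorbs constant factors. We say that $B$ is \emph{large} if $B\geq d^c$ for a sufficiently large $c=c(n)$. If $B$ is not large, then $\#\AA^n(B)\lesssim 1$. So when counting points we may assume that $B$ is large, much as in \cite{BCK}.

In the rest of this section $B$ is large and $V\subseteq\AA^n$ is irreducible, of degree at most $d$ and of dimension $m$ with $0<m<n$. We number the coordinates so that $x'=(x_1,\dots,x_m)$ is algebraically independent on $V$.

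\subsection{Smooth residue classes}

\begin{lem}\label{lem:h}
There is $h\in\ZZ[x_1,\dots,x_n]$ of degree at most $nd$, not identically zero on $V$, which satisfies $\log(1+|h(x)|)\lesssim\log B$ for all $x\in V(B)$ and has one of the following properties:
\begin{enumerate}[\rm(i)]
\item $h$ vanishes on $V(B)$;
\item $h=\prod_{j>m}\partial g_j/\partial x_j$, where each $g_j\in\ZZ[x',x_j]$ has degree at most $d$ and vanishes on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j>m$, let $d_j$ be the least degree of a non-zero element of $\CC[x',x_j]$ vanishing on $V$. By (D2) we have $d_j\leq d$. Requiring a polynomial in $x',x_j$ of degree at most $d_j$ to vanish on $V(B)$ gives a homogeneous linear system in $N\leq(d+1)^n$ unknowns, with integer coefficients bounded by $B^d$. This system has a non-zero complex solution. By Cramer's rule it has a non-zero solution $g_j\in\ZZ[x',x_j]$ with coefficients bounded by $N!\,B^{dN}$.

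If some $g_j$ does not vanish on $V$, then $h=g_j$ satisfies (i). Otherwise each $g_j$ involves $x_j$, because $x'$ is algebraically independent on $V$. Then $\partial g_j/\partial x_j$ is non-zero of degree less than $d_j$, so it does not vanish on $V$. Since $V$ is irreducible, neither does the product in (ii). In both cases the bound for $h(x)$ follows from the bound for the coefficients.
\end{proof}

Fix such an $h$. For an integer $q>1$, a \emph{cell modulo $q$} is a set
\[ \{x\in V(B) : x\equiv a \bmod q\},\qquad\text{where } a\in V(B),\ \gcd(h(a),q)=1. \]

\begin{prop}\label{prop:det}
Let $(m,\delta,\theta)$ be $(1,2,0.51)$ or $(2,5,0.45)$, and suppose that $\deg V\geq\delta$.
\begin{enumerate}[\rm(a)]
\item If $q$ has at most $k$ prime factors, there are at most $d^{nk}q^m$ cells modulo $q$.
\item If $q\geq B^\theta$, then for each cell modulo $q$ there is a polynomial of degree $O(1)$ which vanishes on the cell but not on $V$.
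\end{enumerate}
\end{prop}

The only property of these numbers that the proof uses is $\theta>\delta^{-1/m}$.

\begin{proof}
In case (i) of Lemma \ref{lem:h} there are no cells, so we assume case (ii).

(a) There are $q^m$ choices for $a'$ modulo $q$. Fix one, and let $j>m$. For each prime $p\mid q$, the residue of $a_j$ is a simple root of $g_j(a',\cdot)$ modulo $p$. There are at most $d$ such roots, and by Hensel's lemma each lifts uniquely to a root modulo the power of $p$ in $q$. So there are at most $d^k$ choices for $a_j$ modulo $q$.

(b) List the monomials in $m$ variables as $\mu_1,\mu_2,\dots$ in order of non-decreasing degree, and put $W(r)=\sum_{i\leq r}\deg\mu_i$. Since $\deg\mu_i\sim(m!\,i)^{1/m}$, the sum $W(r)$ is asymptotic to a positive multiple of $r^{1+1/m}$. Hence $(\delta W(r)+\delta^2r)/W(\delta r)$ tends to $\delta^{-1/m}<\theta$. We can therefore fix an absolute constant $r$ such that
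\begin{equation}\label{eq:E}
E:=\delta W(r)+\delta^2r<\theta\,W(s),\qquad\text{where } s=\delta r.
\end{equation}

For general linear forms $\ell_1,\dots,\ell_m$, the field $\CC(V)$ has degree $\deg V\geq\delta$ over the rational function field $\CC(\ell_1,\dots,\ell_m)$, and a further general linear form $\ell_0$ is a primitive element. So the $s$ polynomials
\[ \ell_0^{\,j}\,\mu_i(\ell_1,\dots,\ell_m),\qquad 0\leq j<\delta,\quad 1\leq i\leq r, \]
are linearly independent on $V$. Their degrees add up to at most $E$. One after the other, each can be replaced by one of its monomials without losing independence. This gives monomials $F_1,\dots,F_s$ in $x_1,\dots,x_n$, linearly independent on $V$, whose degrees add up to at most $E$.

Let $\xi_1,\dots,\xi_s$ lie in the cell of $a$, and put $\Delta=\det(F_i(\xi_l))$. We claim that $q^{W(s)}$ divides $\Delta$. Let $p\mid q$ be prime. Since $\partial g_j/\partial x_j(a)$ is a unit in $\ZZ_p$, the formal implicit function theorem gives $\phi_j\in\ZZ_p[[t_1,\dots,t_m]]$ with
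\[ \phi_j(0)=a_j,\qquad g_j(a'+t,\phi_j(t))=0. \]
For $x$ in the cell we have $x'-a'\in q\ZZ^m$, and $x_j=\phi_j(x'-a')$ by the uniqueness in Hensel's lemma. Thus there are $c_{i\nu}\in\ZZ_p$ such that
\[ F_i(x)=\sum_{\nu\geq 1}c_{i\nu}\,\mu_\nu(x'-a') \]
on the whole cell. By multilinearity, $\Delta$ is a convergent sum of $\ZZ_p$-multiples of determinants $\det(\mu_{\nu_i}(\xi_l'-a'))$ with $\nu_1,\dots,\nu_s$ distinct. Row $i$ of such a determinant is divisible by $q^{\deg\mu_{\nu_i}}$, so $\Delta\in q^{W(s)}\ZZ_p$. This holds for every $p\mid q$, which proves the claim.

On the other hand, since $B$ is large, \eqref{eq:E} gives
\[ |\Delta|\leq s!\,B^E<B^{\theta W(s)}\leq q^{W(s)}. \]
So $\Delta=0$ for every choice of the $\xi_l$, and some non-trivial linear combination of the $F_i$ vanishes on the cell.
\end{proof}

\subsection{Random primes and affine curves}

\begin{lem}\label{lem:primes}
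Let $P\geq B^{0.01}$, and choose $p$ uniformly at random among the primes in $(P,2P]$. Let $x,y\in V(B)$.
\begin{enumerate}[\rm(a)]
\item If $h(x)\neq 0$, then $p\mid h(x)$ with probability at most $1/400$.
\item If $x\neq y$, then $x\equiv y\bmod p$ with probability $O(P^{-1}\log P)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Chebyshev's estimate, each prime is chosen with probability $O(P^{-1}\log P)$. A non-zero integer $z$ has at most $100\log|z|/\log B$ prime factors exceeding $P$. This number is $O(1)$ for a non-zero coordinate $z$ of $x-y$, which gives (b). It is $\lesssim 1$ for $z=h(x)$, which gives (a) because $B$ is large.
\end{proof}

\begin{cor}\label{cor:curves}
If $V$ is an irreducible curve with $2\leq\deg V\leq d$, then $\#V(B)\lesssim B^{0.51}$.
\end{cor}

\begin{proof}
By (D1), at most $nd^2$ points of $V$ satisfy $h=0$. Put $P=B^{0.51}$. By Lemma \ref{lem:primes}(a) there is a prime $p\in(P,2P]$ such that at least half of the other points of $V(B)$ lie in cells modulo $p$. By Proposition \ref{prop:det} and (D1), there are at most $d^np$ cells, each with $O(d)$ points.
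\end{proof}

\section{Points on affine surfaces via a chain of moduli}\label{sec:surf}

This section proves Theorem \ref{thm:surf}. We may assume that $B$ is large. Let $h$ and the cells be those attached to $V=S$.

\subsection{The auxiliary curves}
Let $G$ be a polynomial of degree $O(d)$ which does not vanish on $S$. Then $S\cap\{G=0\}$ has degree $O(d^2)$, and all its components are curves. Using the hypothesis on $T$ for the lines, and Corollary \ref{cor:curves} (with $O(d^2)$ in place of $d$) for the other components, we get
\begin{equation}\label{eq:curve}
\#(T\cap\{G=0\})\lesssim B^{0.51}.
\end{equation}
In particular we may discard the zeros of $h$, and assume that $h(x)\neq 0$ for all $x\in T$.

For every integer $q\geq B^{0.45}$ and every cell modulo $q$, fix once and for all a polynomial $G$ as in Proposition \ref{prop:det}(b). For $x$ in that cell put
\[ \Gamma_q(x)=S\cap\{G=0\}. \]
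Thus $\Gamma_q(x)$ is defined whenever $h(x)$ is coprime to $q$. It is a possibly reducible curve of degree $O(d)$, it contains $x$, and it depends only on $q$ and on $x$ modulo $q$.

\subsection{Choosing the moduli}
Put $P=B^{0.01}$. Given primes $p_1,\dots,p_{90}$ in $(P,2P]$, not necessarily distinct, let
\[ q_i=p_{i+1}p_{i+2}\cdots p_{i+45}\qquad(0\leq i\leq 45). \]
Each $q_i$ exceeds $B^{0.45}$. Call $x\in T$ \emph{good} if
\begin{enumerate}[(1)]
\item none of $p_1,\dots,p_{90}$ divides $h(x)$, and
\item at most $B^{0.07}$ points $y\neq x$ of $T\cap\Gamma_{q_0}(x)$ satisfy $y\equiv x\bmod q_{45}$.
\end{enumerate}

\begin{lem}\label{lem:good}
The primes can be chosen so that at least half of the points of $T$ are good.
\end{lem}

\begin{proof}
Choose the primes independently and uniformly at random. It suffices to show that each $x\in T$ is good with probability at least $1/2$. By Lemma \ref{lem:primes}(a), condition (1) fails with probability at most $90/400<1/4$.

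Now condition on any values of $p_1,\dots,p_{45}$ not dividing $h(x)$. These determine the set $T\cap\Gamma_{q_0}(x)$, which has $\lesssim B^{0.51}$ elements by \eqref{eq:curve}. The primes $p_{46},\dots,p_{90}$ are still independent and uniform, and $y\equiv x\bmod q_{45}$ implies a congruence modulo each of them. By Lemma \ref{lem:primes}(b), the expected number of points $y$ counted in (2) is therefore
\[ \lesssim B^{0.51}\Big(\frac{\log P}{P}\Big)^{45}\leq B^{0.06}(\log B)^{45}. \]
Since $B$ is large, this expectation is at most $B^{0.07}/4$. By Markov's inequality, (2) fails with conditional probability at most $1/4$.
\end{proof}

\subsection{Counting the good points}

\begin{proof}[Proof of Theorem \ref{thm:surf}]
Fix primes as in Lemma \ref{lem:good}. It suffices to count the good points. For each good $x$ and each $0\leq i\leq 45$, choose an irreducible component $C_i(x)$ of $\Gamma_{q_i}(x)$ which contains $x$.

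First fix $1\leq i\leq 45$ and consider the good $x$ with $C_{i-1}(x)\neq C_i(x)$. Sort them by their cell modulo $p_ip_{i+1}\cdots p_{i+45}$. By Proposition \ref{prop:det}(a) there are $\lesssim P^{92}=B^{0.92}$ such cells. This modulus is a multiple of both $q_{i-1}$ and $q_i$, so the curves $\Gamma=\Gamma_{q_{i-1}}(x)$ and $\Gamma'=\Gamma_{q_i}(x)$ are the same for all $x$ in one cell. Each of our points lies on a component of $\Gamma$ and on a component of $\Gamma'$ different from it. By (D1), this leaves at most $\deg\Gamma\cdot\deg\Gamma'=O(d^2)$ points in each cell. Summing over $i$, we find $\lesssim B^{0.92}$ points.

All other good points satisfy $C_0(x)=C_{45}(x)$. Sort them into groups according to their cell modulo $q_{45}$ and the component $C_{45}(x)$. There are $\lesssim P^{90}$ cells, and $O(d)$ components for each, so there are $\lesssim B^{0.9}$ groups. If $x$ and $y$ belong to the same group, then $y\equiv x\bmod q_{45}$ and
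\[ y\in C_{45}(y)=C_{45}(x)=C_0(x)\subseteq\Gamma_{q_0}(x). \]
By (2), each group has at most $1+B^{0.07}$ elements. This gives $\lesssim B^{0.97}$ points.
\end{proof}

\section{Proofs of Theorems \ref{thm:proj} and \ref{thm:aff}}\label{sec:proofs}

\subsection{The contribution of lines}

\begin{lem}\label{lem:dir}
Let $Y\subseteq\PP^{n-1}$ be an irreducible curve with $5\leq\deg Y\leq d$. Then
\[ \sum_{y\in Y\cap\PP^{n-1}(\QQ)}\frac{1}{H(y)}\lesssim 1. \]
\end{lem}

\begin{proof}
The affine cone $S$ over $Y$ is an irreducible surface of degree $\deg Y$. Every line on $S$ passes through the origin, since $Y$ is not a line. Let $R\geq 1$ and define $B$ by $B^{0.49}=R$. Choose one primitive integer vector $v$ for each rational point of $Y$ of height at most $R$, and let $T\subseteq S(B)$ consist of all multiples $tv$ with $t\in\ZZ$ and $1\leq t\leq B^{0.51}$. Theorem \ref{thm:surf} gives
\[ N(Y,R)\,\lfloor B^{0.51}\rfloor=\#T\lesssim B^{0.97}, \]
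so $N(Y,R)\lesssim B^{0.46}=R^{46/49}$. The sum in the statement is at most $\sum_{i\geq 0}2^{-i}N(Y,2^{i+1})\lesssim 1$.
\end{proof}

\begin{prop}\label{prop:surf}
Let $S\subseteq\AA^n$ be an irreducible surface of degree at most $d$ such that every irreducible component of $S_\infty$ has degree at least $5$. Then $\#S(B)\lesssim B$ for all $B\geq 1$.
\end{prop}

\begin{proof}
By B\'ezout's inequality, $5\leq\deg S_\infty\leq\deg S\leq d$. Let $\mathcal L$ be the set of lines $L\subseteq S$ with $\#L(B)\geq 2$, and let $T$ be the set of points of $S(B)$ on none of these lines. Each line on $S$ contains at most one point of $T$, so $\#T\lesssim B^{0.97}$ by Theorem \ref{thm:surf}.

The integer points of a line $L\in\mathcal L$ form a set $a+\ZZ v$, where $v$ is primitive and $[v]\in S_\infty$. Hence
\[ \#L(B)\leq 2(\#L(B)-1)\leq 4B/|v|. \]
We claim that $S+v\neq S$. Otherwise, for each $x\in S$ the surface $S$ would contain $x+\ZZ v$, and hence $x+\CC v$. Its projective closure would be a cone with vertex $[v]$ at infinity. Then $S_\infty$ would be a union of lines, contrary to the hypothesis.

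All lines on $S$ with direction $v$ lie in $S\cap(S+v)$, which by the claim has dimension at most one. By (D1) there are at most $d^2$ of them. Applying Lemma \ref{lem:dir} to the at most $d$ components of $S_\infty$, we obtain
\[ \sum_{L\in\mathcal L}\#L(B)\leq 4d^2B\sum_{y\in S_\infty\cap\PP^{n-1}(\QQ)}\frac1{H(y)}\lesssim B. \qedhere \]
\end{proof}

\subsection{Varieties of any dimension}
We need the following geometric lemma, which is proved in Section \ref{sec:slice}.

\begin{lem}\label{lem:slice}
Let $Z\subseteq\PP^{n-1}$ be irreducible of dimension $k+1\geq 1$, with $5\leq\deg Z\leq d$. There are linear forms $\ell_1,\dots,\ell_k$, with integer coefficients of absolute value $\lesssim 1$, such that every irreducible component of
\[ Z_\ell=Z\cap\{\ell_1=\dots=\ell_k=0\} \]
is a curve of degree at least $5$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:aff}]
The variety $Z=V_\infty$ is not a point, so $k=\dim V-2\geq 0$. Take $\ell=(\ell_1,\dots,\ell_k)$ from Lemma \ref{lem:slice}. On $V(B)$, the map $\ell$ takes $\lesssim B^k$ values $a$. Each slice $V\cap\{\ell=a\}$ has degree at most $d$, and hence at most $d$ irreducible components.

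Let $S$ be one of these components. Then $\dim S\geq 2$, while $S_\infty$ has pure dimension $\dim S-1$ and lies in $Z_\ell$. So $S$ is a surface, and each component of $S_\infty$ is a component of $Z_\ell$. Proposition \ref{prop:surf} gives $\#S(B)\lesssim B$. Summing over $S$ and $a$, we get $\#V(B)\lesssim B^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $V\subseteq\AA^{n+1}$ be the affine cone over $X_\CC$. It has degree $d$ and dimension $\dim X+1$, and $V_\infty=X_\CC$. Moreover $N(X,B)\leq\#V(B)$. If $V$ is irreducible, Theorem \ref{thm:aff} gives the result.

Otherwise the components of $V$ are defined over $\overline\QQ$ and are permuted transitively by the Galois group. So $V(B)$ lies in the intersection $V'$ of two distinct components, which has dimension at most $\dim X$ and degree at most $d^2$. Now any affine variety $V'$ of dimension at most $m$ satisfies
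\[ \#V'(B)\leq\deg V'\cdot(2B+1)^m. \]
This follows from (D1) by induction on $m$, slicing each component of positive dimension by the values of a coordinate which is not constant on it. Hence $N(X,B)\leq d^2(3B)^{\dim X}$.
\end{proof}

\section{Reduction to surfaces via linear sections}\label{sec:slice}

We recall two classical facts. By Bertini's theorem, a general linear section of positive dimension of an irreducible complex projective variety is irreducible and has the same degree \cite[Lecture 18]{Harris}. Next, an irreducible projective variety $Y$ of dimension $r$ has a Chow form $F_Y$. This is an irreducible polynomial in the coefficients of $r+1$ linear forms, homogeneous of degree $\deg Y$ in each of them, which vanishes exactly when the forms have a common zero on $Y$ \cite[Chapter 3, Section 2]{GKZ}.

\begin{proof}[Proof of Lemma \ref{lem:slice}]
We may assume that $k\geq 1$ and $\deg Z=d$. View $\ell=(\ell_1,\dots,\ell_k)$ as a point of $\AA^{kn}$, and put
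\[ \Phi_\ell(u,v)=F_Z(\ell_1,\dots,\ell_k,u,v). \]
This is a possibly zero form of degree $2d$ in the $2n$ coefficients of the linear forms $u$ and $v$. It vanishes exactly when $u$ and $v$ have a common zero on $Z_\ell$. Call $\ell$ \emph{bad} if $\Phi_\ell$ is divisible by a non-zero form of degree between $1$ and $8$. This includes the case $\Phi_\ell=0$.

If $\ell$ is not bad, then $Z_\ell$ is as required. Indeed, all its components have dimension at least one, and $\Phi_\ell\neq 0$ rules out larger dimension. For each component $Y$, the form $\Phi_\ell$ vanishes wherever the irreducible form $F_Y$ does. So $F_Y$ divides $\Phi_\ell$, and hence $2\deg Y>8$.

A general $\ell$ is not bad. For such $\ell$, the section $Z_\ell$ is an irreducible curve of degree $d$, and $\Phi_\ell$ has the same zeros and the same degree as its Chow form. So $\Phi_\ell$ is irreducible of degree $2d>8$.

It remains to bound the degree of the bad locus. Fix a monomial of some degree $j$ with $1\leq j\leq 8$. Consider the pairs $(\ell,G)$, where $G$ is a form of degree $j$ in which this monomial has coefficient $1$. They form an affine space of dimension $O(1)$. The products of $G$ with the monomials of degree $2d-j$ are linearly independent, and $G$ divides $\Phi_\ell$ exactly when adjoining $\Phi_\ell$ makes them dependent. This is the vanishing of the maximal minors of a matrix with $\lesssim 1$ rows, whose entries have degree at most $kd$ in $(\ell,G)$. By (D1), the pairs with $G\mid\Phi_\ell$ thus form a variety of degree $\lesssim 1$.

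The bad locus is the union of the projections to $\AA^{kn}$ of these $O(1)$ varieties, and it is not dense. By (D2) it lies in the zero set of a non-zero polynomial of degree $D\lesssim 1$. Such a polynomial cannot vanish on all of $\{0,1,\dots,D\}^{kn}$, so this grid contains an $\ell$ which is not bad.
\end{proof}

\end{document}
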